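\documentclass[12pt,a4paper,reqno]{amsart}

\usepackage[british]{babel}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage{geometry}
\usepackage{hyperref}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\Kz}{K^{\aleph_0}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}

\title[Colour sets and hypergraphs]{The $K^{\aleph_0}$ game: Colour sets and hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Maker and Breaker claim edges of a countably infinite complete graph whose vertices are coloured, every colour class being infinite. Bowler, Emde and Gut showed that if there are infinitely many colours, then Maker can build an infinite complete subgraph in which infinitely many of them appear infinitely often. We determine exactly which demands on this set of colours she can meet. She can obtain a member of a family $\cF$ if and only if, for any countably many partitions of the colours into infinitely many parts, some member of $\cF$ misses a part of each partition.

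On complete uniform hypergraphs, and against any finite bias, we show that all such games are determined, that a single strategy is optimal for Maker in all of them, and that she again obtains infinitely many colours. We also show that she wins the finite unions game. This answers two questions of Bowler, Emde and Gut.
\end{abstract}

\maketitle

\section{Introduction}

Ramsey theory finds structure in one class of a partition, and a positional game asks whether a player can force that structure into her own class. On finite boards the two subjects are linked by strategy stealing. On infinite boards the link is much weaker: parts of the board may stay unclaimed for ever, and it can happen that neither player has a winning strategy.

Bowler, Emde and Gut~\cite{BEG} studied the \emph{$\Kz$-game}, in which Maker and Breaker alternately claim edges of a countably infinite complete graph and Maker wants all edges of an infinite complete subgraph. They showed that she wins, and then considered boards whose vertices are coloured with infinite colour classes. With finitely many colours, Maker can make every colour appear infinitely often in her $\Kz$ \cite[Theorem~4.1]{BEG}. With infinitely many colours she can do so for infinitely many of them \cite[Theorem~5.2]{BEG}, but not for cofinitely many \cite[Section~5.1]{BEG}. They asked whether Maker wins the uncoloured game on uniform hypergraphs, and who wins the game corresponding to Hindman's finite unions theorem \cite[Questions~6.3 and~6.4]{BEG}.

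The closest later work is that of Bowler and Gut~\cite{BG}. They proved that on the vertex set $\Q$ Maker can build a $\Kz$ whose vertices are order-isomorphic to $\Q$, but not one whose vertices are dense. Bowler, Gut and Ortm\"uller~\cite{BGO} treated edge colourings with finitely many colours, and presented a simpler proof, due to Arlt, for finitely many vertex colours. Uncountable boards were studied by Bowler, Gut, Jo\'o and Pitz~\cite{BGJP}. To our knowledge, neither of the two questions above had been answered, and no general criterion was known for the sets of colours that Maker can obtain.

We consider an arbitrary family $\cF$ of sets of colours, and let Maker win if she obtains a member of $\cF$. The board is a complete $r$-uniform hypergraph, and Breaker may claim $b$ edges per turn. In Section~\ref{sec:optimal} we prove that all these games are determined, and that one strategy, independent of $\cF$, wins every one of them that Maker can win at all (Theorem~\ref{thm:optimal}).

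In Section~\ref{sec:graphs} we solve the game on graphs completely (Theorem~\ref{thm:graphs}). Maker wins if and only if, for every sequence $g_1,g_2,\dots$ of maps from the colours to $\N$, there is an $F\in\cF$ on which every $g_n$ omits a value. Otherwise Breaker wins by a pairing strategy. For example, if the colours are the natural numbers, then Maker can obtain a set of colours of upper density at least $1-\varepsilon$ for any $\varepsilon>0$, but she cannot force upper density $1$ or positive lower density.

In Section~\ref{sec:hyper} we extend both coloured theorems of~\cite{BEG} to every uniformity and every finite bias (Theorem~\ref{thm:hyper}), which answers the hypergraph question. The number of colours available to Maker drops sharply, from linear for $r=2$ to essentially logarithmic for $r=3$ (Theorem~\ref{thm:log}). For $r\ge3$ our criterion for the winner is exact but less explicit than for graphs; we return to this in Section~\ref{sec:open}. In Appendix~\ref{sec:unions} we show, by a different method, that Maker wins the finite unions game.

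As in~\cite{BEG}, Maker works on one fresh vertex at a time and decides only after the game which vertices to use. The new difficulty is that in a hypergraph the contest for the edges at a fresh vertex is itself a game on a graph or hypergraph. We let Maker repeat this smaller game until Breaker has revealed a complete strategy for it. She can then play against that strategy in retrospect.

\section{Preliminaries}\label{sec:prelim}

We write $\N=\{1,2,\dots\}$ and $[n]=\{1,\dots,n\}$. The sets of subsets of $X$ of size $k$ and of size at most $k$ are $\binom Xk$ and $\binom X{\le k}$. Fix $r\ge2$ and $b\ge1$, the vertex set $V=\N$, and a colouring $c\colon V\to C$, where $C\subseteq\N$ and $c^{-1}(d)$ is infinite for every $d\in C$.

The \emph{board} is $\binom Vr$, and its elements are \emph{edges}. In each round Maker claims an unclaimed edge, and then Breaker claims at most $b$ unclaimed edges. Our proofs are unaffected if Breaker starts. A vertex is \emph{fresh} if it lies in no claimed edge. We identify hypergraphs with their edge sets, and write $M$ for Maker's hypergraph at the end of the game.

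A \emph{clique} of a hypergraph $G\subseteq\binom Vr$ is an infinite set $K\subseteq V$ with $\binom Kr\subseteq G$. We say that $G$ \emph{realises} $F\subseteq C$ if it has a clique $K$ with $c[K]=F$ in which every colour of $F$ appears infinitely often. Given a family $\cF$ of non-empty subsets of $C$, Maker wins the \emph{$\cF$-game} if $M$ realises a member of $\cF$. In a \emph{pairing strategy} Breaker fixes disjoint pairs of edges and answers each edge of a pair with its partner, so that $M$ contains none of the pairs.

A \emph{word} over a countable set $E$ is a finite sequence of distinct elements of $E$. A \emph{$b$-rule} on $E$ is a map $\pi$ from words over $E$ to $\binom E{\le b}$ that sends the empty word to $\emptyset$. We call $b$ a \emph{bound} for the rule. One should think of $\pi(s)$ as Breaker's reply after Maker has tried to claim the entries of $s$. For a finite or infinite sequence $s=(e_1,e_2,\dots)$ of distinct elements, the set of successful attempts is
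\[
S(s,\pi)=\{e_t : e_t\notin\pi(e_1,\dots,e_u)\text{ for all }u<t\}.
\]
We use the following facts freely.
\begin{itemize}
\item If $s$ is an initial segment of $s'$, then $S(s,\pi)$ consists of those entries of $s$ that lie in $S(s',\pi)$.
\item The pointwise union of finitely many rules is a rule, with the sum of their bounds as a bound, and $S(s,\pi\cup\pi')=S(s,\pi)\cap S(s,\pi')$.
\item Say that $\pi_n\to\pi$ if, for all $s$ and $e$, the statements $e\in\pi_n(s)$ and $e\in\pi(s)$ are equivalent for large $n$. This makes the $b$-rules on $E$ a compact metrisable space. If $\pi_n\to\pi$ and $s$ is a word, then $S(s,\pi_n)=S(s,\pi)$ for large $n$.
\end{itemize}
A rule on a subset of $E$ is regarded as a rule on $E$ that replies $\emptyset$ to all other words.

Let $D$ and $R$ be non-empty finite sets. In a \emph{trial}, Maker names the elements of $D$ one at a time, each exactly once, and after each of them an opponent replies with an element of $R$. Maker's choices may depend on the earlier replies. The opponent need not behave in the same way in different trials.

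\begin{lem}\label{lem:trials}
Maker can conduct finitely many trials in such a way that afterwards there is a map $\rho$ from the non-empty words over $D$ to $R$ with the following property. For every ordering $s$ of $D$ there was a trial in which she named $s$ and received the reply $\rho(s')$ after each non-empty initial segment $s'$ of $s$.
\end{lem}

\begin{proof}
The \emph{record} of a trial is its sequence of named elements and replies. Let $\mathcal O$ be the set of records obtained so far. Finite games are determined, so either Maker can force the next record to lie outside $\mathcal O$, or the opponent has a strategy that forces it to lie in $\mathcal O$. In the first case she obtains a new record, which can happen only finitely often. In the second case she stops, and the opponent's strategy, viewed as a function of Maker's moves, is the required $\rho$.
\end{proof}

\section{An optimal strategy}\label{sec:optimal}

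We call a hypergraph $G\subseteq\binom Vr$ \emph{$b$-rich} if there are $b$-rules $\pi_d$ on $\binom V{r-1}$, one for each $d\in C$, such that the set
\begin{equation}\label{eq:pool}
P(s,d)=\{y\in c^{-1}(d) : e\cup\{y\}\in G\text{ for all }e\in S(s,\pi_d)\}
\end{equation}
is infinite for every word $s$ over $\binom V{r-1}$ and every $d\in C$. We show that Maker can build such a hypergraph, and that as far as colours are concerned she can do no better.

\subsection{Building a rich hypergraph}

The \emph{exploration strategy} for Maker has one stage for each pair $(n,d)$ with $n\ge r$ and $d\in C$. She arranges these stages in a sequence. In stage $(n,d)$ she conducts trials as in Lemma~\ref{lem:trials}, with $D=\binom{[n]}{r-1}$ and $R=\binom D{\le b}$.

For each trial she picks a fresh vertex $y>n$ of colour $d$. When she names $e\in D$, she claims $e\cup\{y\}$ if this edge is unclaimed. The reply is then the set of those $f\in D$ for which Breaker claims $f\cup\{y\}$ in his next turn. If $e\cup\{y\}$ already belongs to Breaker, no move is made and the reply is $\emptyset$.

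\begin{lem}\label{lem:rich}
If Maker follows the exploration strategy, then $M$ is $b$-rich.
\end{lem}

\begin{proof}
As $y$ is fresh at the start of its trial, Maker obtains $e\cup\{y\}$ unless $e$ lies in an earlier reply of that trial. Every word over $D$ extends to an ordering of $D$. Hence stage $(n,d)$ yields a $b$-rule $\rho_{n,d}$ such that, for every word $s$ over $\binom{[n]}{r-1}$, some vertex $y>n$ of colour $d$ satisfies $e\cup\{y\}\in M$ for all $e\in S(s,\rho_{n,d})$.

Let $\pi_d$ be the limit of a convergent subsequence of $(\rho_{n,d})_n$. For each word $s$ we have $S(s,\rho_{n,d})=S(s,\pi_d)$ for infinitely many $n$. So $P(s,d)$ contains arbitrarily large vertices.
\end{proof}

\subsection{Imitating a rich hypergraph}

Let $G$ be $b$-rich, with $\pi_d$ and $P(s,d)$ as in~\eqref{eq:pool}. The following is Breaker's \emph{imitation strategy} for $G$.

Before the game he chooses pairwise distinct vertices $\ell(z,s)\in P(s,c(z))$, one for each vertex $z$ and each word $s$ over $\binom V{r-1}$. This is possible because there are only countably many such pairs. During the game he keeps a word $s_z$ for each vertex $z$, initially empty, and calls $\varphi(z)=\ell(z,s_z)$ the current \emph{label} of $z$.

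Suppose that Maker claims $e\cup\{z\}$, where $z>\max e$. Breaker appends $\varphi[e]$ to $s_z$. This gives a word, since labels determine their vertices and no edge is claimed twice. He then claims all unclaimed edges $f\cup\{z\}$ with $z>\max f$ and $\varphi[f]\in\pi_{c(z)}(s_z)$. There are at most $b$ of these.

\begin{lem}\label{lem:imitate}
If Breaker follows the imitation strategy for $G$, then every set realised by $M$ is realised by $G$.
\end{lem}

\begin{proof}
Each vertex $z$ is the maximum of only finitely many edges, so $s_z$ and $\varphi(z)$ change only finitely often. From now on these symbols denote the final values.

Suppose that the clique $K$ shows that $M$ realises $F$. At any time all but finitely many vertices are fresh. We can therefore choose $z_1<z_2<\cdots$ in $K$, using every colour of $F$ infinitely often, such that $z_{n+1}$ is still fresh when the labels of $z_1,\dots,z_n$ have all become final.

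Let $z=z_{n+1}$ and $e\in\binom{\{z_1,\dots,z_n\}}{r-1}$. When Maker claimed $e\cup\{z\}$, the set $\varphi[e]$ was appended to the word of $z$. If $\varphi[e]$ had been in the reply of $\pi_{c(z)}$ to an earlier value of that word, then Breaker would have claimed $e\cup\{z\}$ at that time, because the labels on $e$ were already final. Hence $\varphi[e]\in S(s_z,\pi_{c(z)})$. As $\varphi(z)\in P(s_z,c(z))$, it follows that $\varphi[e\cup\{z\}]\in G$.

Since $\varphi$ is injective and preserves colours, the clique $\{\varphi(z_n):n\in\N\}$ shows that $G$ realises $F$.
\end{proof}

The two lemmas together give the following, with no definability assumption on $\cF$.

\begin{theorem}\label{thm:optimal}
For all $r$, $b$ and $\cF$, the $\cF$-game is determined. If every $b$-rich hypergraph realises a member of $\cF$, then the exploration strategy is a winning strategy for Maker. Otherwise an imitation strategy is a winning strategy for Breaker.\qed
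\end{theorem}

\section{Graphs}\label{sec:graphs}

Given maps $g_1,g_2,\dots\colon C\to\N$, we call $F\subseteq C$ \emph{thin} for these maps if $g_n[F]\ne\N$ for every $n$. The term is borrowed from Friedman's thin set theorem. We first show that Breaker can enforce thinness, and then that on graphs he can enforce nothing else.

\subsection{Making the colours thin}

The following \emph{thinning strategy} extends the pairing strategy of \cite[Lemma~5.1]{BEG}. We describe it for all $r$, as we need it again in Section~\ref{sec:hyper}.

Let $g_1,g_2,\dots\colon\binom V{r-1}\to\N$ be given. For each $n$, Breaker chooses an injection $\iota_n\colon\binom V{2n}\to\N$ such that $\iota_n(p)\ne g_n(t)$ whenever $\max t\le\max p$. This is possible because it excludes only finitely many values for each $p$.

For each $t\in\binom V{r-1}$ he now considers $n=1,2,\dots$ in turn. There is at most one $p$ with $\iota_n(p)=g_n(t)$ and $\max p<\min t$. If there is one, he selects two vertices $x,x'\in p$ not yet selected for $t$, and pairs $t\cup\{x\}$ with $t\cup\{x'\}$. Such vertices exist, as at most $2n-2$ have been selected for $t$ before.

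\begin{lem}\label{lem:pairing}
The thinning strategy is a pairing strategy. If Breaker follows it, then for every clique $K$ of $M$ and every $n$ there are $i,N\in\N$ such that $g_n(t)\ne i$ for all $t\in\binom K{r-1}$ with $\min t>N$ or $\max t\le N$.
\end{lem}

\begin{proof}
A paired edge $t\cup\{x\}$ determines $x$, which is its minimum, and hence $t$. So the pairs are disjoint. Take any $p\in\binom K{2n}$ and set $i=\iota_n(p)$ and $N=\max p$. If $\max t\le N$, then $g_n(t)\neq i$ by the choice of $\iota_n$. If $t\subseteq K$ satisfied $\min t>N$ and $g_n(t)=i$, then $\binom Kr$ would contain one of the pairs.
\end{proof}

\subsection{Using a thin set of colours}

Against one rule, Maker has only boundedly many vertices to avoid at each step. To avoid them for infinitely many rules at once we use a diagonalisation familiar from Bartoszy\'nski's work on measure and category~\cite{Bar}.

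\begin{lem}\label{lem:thin}
Let $r=2$. For every $b$-rich graph $G$ there are countably many maps $C\to\N$ such that $G$ realises every non-empty set that is thin for them.
\end{lem}

\begin{proof}
Identify $\binom V1$ with $V$, and let $\pi_d$ and $P(s,d)$ be as in~\eqref{eq:pool}.

\textbf{The maps:} Fix a word $s$ of length $l$ and a colour $d$. Let $Q$ be the infinite set of vertices in $P(s,d)$ that do not occur in $s$. Put $w=bl+1$ and choose a bijection $\theta=(\theta_1,\dots,\theta_w)\colon Q\to\N^w$.

For a colour $a$, let $Z(s,a)$ be the union of the sets $\pi_a(s')$ over all initial segments $s'$ of $s$, including $s$ itself. As $|Z(s,a)|\le bl$, there are $x_1(a),\dots,x_w(a)\in Q$ among which all elements of $Z(s,a)\cap Q$ occur. Define
\[
g_{s,d,j}(a)=\theta_j(x_j(a))\qquad\text{for }j\in[w].
\]
Let $F\ne\emptyset$ be thin for all the maps $g_{s,d,j}$. Given $s$ and $d$, choose $i_j\notin g_{s,d,j}[F]$ for each $j\in[w]$, and set $y(s,d)=\theta^{-1}(i_1,\dots,i_w)$. For $a\in F$ this vertex differs from $x_j(a)$ in its $j$th coordinate, for every $j$. Hence $y(s,d)\notin Z(s,a)$ for all $a\in F$.

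\textbf{Recursive construction:} Let $d_1,d_2,\dots$ be a sequence in $F$ containing each element infinitely often. Define $s_n=(y_1,\dots,y_{n-1})$ and $y_n=y(s_n,d_n)$. By induction, every entry of $s_n$ lies in $S(s_n,\pi_a)$ for all $a\in F$, and in particular for $a=d_n$. Since $y_n\in P(s_n,d_n)$, it is adjacent in $G$ to $y_1,\dots,y_{n-1}$. So the clique $\{y_n:n\in\N\}$ shows that $G$ realises $F$.
\end{proof}

\begin{theorem}\label{thm:graphs}
Let $r=2$ and $b\ge1$. Maker has a winning strategy in the $\cF$-game if and only if, for every sequence of maps $g_1,g_2,\dots\colon C\to\N$, some member of $\cF$ is thin. Otherwise Breaker has a winning pairing strategy.
\end{theorem}

\begin{proof}
If the condition holds, Maker wins by Lemmas~\ref{lem:rich} and~\ref{lem:thin}. If it fails for $g_1,g_2,\dots$, Breaker uses the thinning strategy for the maps $g_n\circ c$. By Lemma~\ref{lem:pairing}, the set $c[K]$ is then thin for every clique $K$ of $M$, so it is not in $\cF$.
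\end{proof}

In particular, the winner does not depend on the bias. As subsets of thin sets are thin, the winner is also unchanged if Maker only needs each colour of some $F\in\cF$ to appear at least once in her clique.

\subsection{Some consequences}

\begin{cor}\label{cor:density}
Let $r=2$ and $C=\N$. For every $\varepsilon\in(0,1)$, Maker can realise a set of upper density at least $1-\varepsilon$. Breaker can ensure that every realised set has upper density less than $1$ and lower density $0$.
\end{cor}

\begin{proof}
Given $g_1,g_2,\dots$, choose $i_n$ uniformly at random from $\{1,\dots,\lceil2^n/\varepsilon\rceil\}$ for each $n$. The set $F=\{d:g_n(d)\ne i_n\text{ for all }n\}$ is thin, and contains each colour with probability at least $1-\varepsilon$. By Fatou's lemma, applied to its complement, its expected upper density is at least $1-\varepsilon$. So some thin set has upper density at least $1-\varepsilon$.

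For Breaker, let $g_1(d)$ be the least $i$ such that $2^i$ does not divide $d$. For $n\ge2$ and $j!\le d<(j+1)!$, let $g_n(d)=\max\{1,j-n\}$. A set that is thin for these maps misses a set of density $2^{-i}$ for some $i$. It also misses the interval $[j!,(j+1)!)$ for infinitely many $j$.
\end{proof}

Recall that a free ultrafilter $\cU$ on $\N$ is a \emph{P-point} if for all $A_1,A_2,\ldots\in\cU$ there is an $F\in\cU$ with every $F\setminus A_n$ finite. It is \emph{nowhere dense} if for every $\psi\colon\N\to\mathbb R$ there is an $F\in\cU$ with $\psi[F]$ nowhere dense. P-points exist under the continuum hypothesis~\cite{Rud}, whereas it is consistent with ZFC that there are no nowhere dense ultrafilters~\cite{She}.

\begin{cor}
Let $r=2$ and $C=\N$, and let $\cU$ be a free ultrafilter on $\N$. Maker wins the $\cU$-game if $\cU$ is a P-point, and Breaker wins it if $\cU$ fails to be nowhere dense. Hence it is independent of ZFC whether Maker wins the $\cU$-game for some free ultrafilter $\cU$.
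\end{cor}

\begin{proof}
Given $g_1,g_2,\dots$, choose $A_n\in\cU$ on which $g_n$ has constant parity. Any $F$ with every $F\setminus A_n$ finite is thin. This proves the first claim.

Given $\psi$, enumerate the rational intervals as $I_1,I_2,\dots$, and choose disjoint open subintervals $I_{n,1},I_{n,2},\dots$ of each $I_n$. Let $g_n$ take the value $i$ on $\psi^{-1}(I_{n,i})$, and the value $1$ elsewhere. Then $\psi[F]$ is nowhere dense for every thin $F$. This proves the second claim.
\end{proof}

Theorem~\ref{thm:graphs} also contains the earlier results for Maker. Finite sets are always thin, which gives \cite[Theorem~4.1]{BEG}. If the colours are indexed by $\Q$, there is always a thin set order-isomorphic to $\Q$. To see this, maintain a finite set of chosen colours and a copy of $\Q$ in each gap that it determines. At step $n$, take $q$ larger than the number of chosen colours plus the number of gaps. Shrink each copy so that $g_n$ is constant modulo $q$ on it, and then choose one colour from each copy, splitting it in two. On the final set, $g_n$ misses a residue class modulo $q$. This gives \cite[Theorem~5.2]{BEG}. Taking the colour classes to be intervals of $\Q$ that are themselves ordered like $\Q$, it also gives Maker's win in~\cite{BG}.

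\section{Hypergraphs}\label{sec:hyper}

We now look for cliques in rich hypergraphs of any uniformity. In the manner of Erd\H os and Rado~\cite{ER}, we lower the uniformity one step at a time. Each step increases the number of colours on which a rule depends, so we need a more general setting.

\subsection{Using infinitely many colours}

Let $A\subseteq C$ be infinite, and let $k\ge0$ and $m\ge1$. A \emph{$(k,m)$-system} on $A$ consists of
\begin{itemize}
\item rules $\pi_\alpha$ on $\binom Vk$ for $\alpha\in\binom A{\le m}$, with a common bound, and
\item infinite sets $P(s,d)\subseteq c^{-1}(d)$ for all words $s$ over $\binom Vk$ and all $d\in A$.
\end{itemize}
A non-empty set $F\subseteq A$ is \emph{feasible} if there are distinct vertices $y_1,y_2,\dots$ with colours in $F$, each colour of $F$ appearing infinitely often, and words $s_1,s_2,\dots$, such that for all $n$ and all $\alpha\in\binom F{\le m}$ we have
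\[
y_n\in P(s_n,c(y_n))\qquad\text{and}\qquad\binom{\{y_1,\dots,y_{n-1}\}}k\subseteq S(s_n,\pi_\alpha).
\]

If $C$ is infinite, a $b$-rich hypergraph gives an $(r-1,1)$-system on $C$, in which $\pi_{\{d\}}=\pi_d$ and $\pi_\emptyset$ always replies $\emptyset$. The hypergraph realises every set that is feasible for this system. At the other extreme, if $k=0$ then every non-empty $F\subseteq A$ is feasible, since we may take each $s_n$ to be the word whose only entry is $\emptyset$. Note also that a set which is feasible for the restriction of a system to a subset of $A$ is feasible for the system itself.

A \emph{limit at} $\beta\in\binom A{\le m}$ is the limit of a convergent sequence of rules $\pi_{\beta\cup\gamma_j}$, where $\emptyset\ne\gamma_j\subseteq A$, $|\beta\cup\gamma_j|\le m$ and $\min\gamma_j\to\infty$. The system is \emph{tame} if the number of limits at $\beta$ is bounded independently of $\beta$. The point of this notion is that the limits stand in for colours that will only be chosen later, at the price of a finite increase in the bias.

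\begin{lem}\label{lem:tame}
For every $(k,m)$-system on $A$ and every finite $B_0\subseteq A$, the restriction of the system to some infinite set containing $B_0$ is tame.
\end{lem}

\begin{proof}
For each $\beta$, each $j\in[m-|\beta|]$, each word $s$ and each $e\in\binom Vk$, partition the sets $\gamma\in\binom{A\setminus\beta}j$ according to whether $e\in\pi_{\beta\cup\gamma}(s)$. These are countably many partitions. By repeated use of Ramsey's theorem and diagonalisation, there is an infinite $A'\subseteq A$ that has a cofinite homogeneous subset for each of them. On $A'\cup B_0$ there is at most one limit at $\beta$ for each value of $j$, and so at most $m$ in all.
\end{proof}

\begin{lem}\label{lem:step}
For every tame $(k,m)$-system on $A$ with $k\ge1$, there is a $(k-1,m+1)$-system on $A$ with the following property. Let $F'$ be feasible for the new system, and let $B_0,B_1,\dots$ be pairwise disjoint finite subsets of $F'$, with $B_j\neq\emptyset$ for $j\ge1$. Then there is an infinite $J\subseteq\N$ such that $B_0\cup\bigcup_{j\in J}B_j$ is feasible for the original system.
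\end{lem}

\begin{proof}
Let $\bar\pi_\beta$ be the union of $\pi_\beta$ and all limits at $\beta$. By tameness these rules have a common bound $b'$. For every $\beta$ and every word $h$ there is an $N$ such that
\begin{equation}\label{eq:limit}
S(h,\bar\pi_\beta)\subseteq S(h,\pi_{\beta\cup\gamma})\quad\text{for all }\gamma\subseteq A\setminus[N]\text{ with }|\beta\cup\gamma|\le m.
\end{equation}
For $\gamma=\emptyset$ this is clear. If there were non-empty counterexamples for all $N$, their rules would have a subsequence converging to a limit $\lambda$ at $\beta$ with $S(h,\bar\pi_\beta)\not\subseteq S(h,\lambda)$, which is impossible.

\textbf{Exploration:} Enumerate $\binom A{\le m}$ as $\beta_1,\beta_2,\dots$. We build an infinite sequence $H$ of distinct elements of $\binom Vk$, with one stage for each pair $(n,d)$, where $n\ge k$ and $d\in A$. In stage $(n,d)$ we conduct trials as in Lemma~\ref{lem:trials}, with $D=\binom{[n]}{k-1}$ and with $R$ the set of $n$-tuples of elements of $\binom D{\le b'}$.

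At the start of a trial, let $h$ be the part of $H$ built so far. Choose a \emph{trial vertex} $y\in P(h,d)$ with $y>n$. We require that $y$ lies in no entry of $h$, and in no member of $\bar\pi_{\beta_i}(h')$ for any $i\le n$ and any initial segment $h'$ of $h$, including $h$ itself. This excludes only finitely many vertices. Put $h_y=h$. When $e\in D$ is named, we append $e\cup\{y\}$ to $H$. If $h''$ is the resulting word, then the $i$th coordinate of the reply is
\[
\{f\in D: f\cup\{y\}\in\bar\pi_{\beta_i}(h'')\}.
\]

By the choice of $y$, we have $e\cup\{y\}\in S(H,\bar\pi_{\beta_i})$ unless $e$ lies in the $i$th coordinate of an earlier reply of this trial. So the stage yields $b'$-rules $\rho_{n,d,1},\dots,\rho_{n,d,n}$ with the following property. For every word $s$ over $D$ there is a trial vertex $y>n$ of colour $d$ such that
\[
e\cup\{y\}\in S(H,\bar\pi_{\beta_i})\qquad\text{for all }i\le n\text{ and all }e\in S(s,\rho_{n,d,i}).
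\]

\textbf{The new system:} For each $d$, pass to a subsequence of the $n$ along which $\rho_{n,d,i}$ converges for every $i$, and call the limit $\rho_{\beta_i,d}$. Say that a trial vertex $y$ is \emph{$\beta$-faithful for $s$} if $e\cup\{y\}\in S(H,\bar\pi_\beta)$ for all $e\in S(s,\rho_{\beta,c(y)})$. For every word $s$ over $\binom V{k-1}$, every $d\in A$ and every $j$, there are then infinitely many trial vertices of colour $d$ that are $\beta_i$-faithful for $s$ for all $i\le j$.

List the pairs $(s,d)$, each infinitely often. For the $j$th term of the list choose such a vertex, different from all those chosen earlier. Let $P'(s,d)$ be the set of vertices chosen for $(s,d)$. These sets are infinite and pairwise disjoint. For each $\beta$, all but finitely many of the chosen vertices are $\beta$-faithful for the word for which they were chosen.

For $\alpha\in\binom A{\le m+1}$, let $\pi'_\alpha$ be the union of the rules $\rho_{\beta,d}$ with $\beta\cup\{d\}=\alpha$. There are at most $2(m+1)$ of these, so the rules $\pi'_\alpha$ and the sets $P'(s,d)$ form a $(k-1,m+1)$-system.

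Suppose that vertices $y_n$ and words $s_n$ witness that $F'$ is feasible for it, and fix $\beta\in\binom{F'}{\le m}$. Since $\beta\cup\{c(y_n)\}\in\binom{F'}{\le m+1}$, every $(k-1)$-subset of $\{y_1,\dots,y_{n-1}\}$ lies in $S(s_n,\rho_{\beta,c(y_n)})$. Hence all but finitely many $n$ satisfy
\begin{equation}\label{eq:faithful}
e\cup\{y_n\}\in S(H,\bar\pi_\beta)\qquad\text{for all }e\in\binom{\{y_1,\dots,y_{n-1}\}}{k-1}.
\end{equation}

\textbf{Recursive construction:} We choose finite sets $F_1\subseteq F_2\subseteq\cdots$, a subsequence $x_1,x_2,\dots$ of $y_1,y_2,\dots$, and numbers $N_1\le N_2\le\cdots$. Start with $F_1=B_0\cup B_1$, and fix a sequence $a_1,a_2,\dots$ containing every natural number infinitely often.

Given $F_j$, choose $x_j=y_n$ of colour $a_j$ if $a_j\in F_j$, and of any colour in $F_j$ otherwise. We take $n$ so large that~\eqref{eq:faithful} holds for all $\beta\in\binom{F_j}{\le m}$, and that $x_j$ comes after $x_1,\dots,x_{j-1}$ both in the sequence $(y_n)$ and in the order of the trials. Let $h^j$ be the initial segment of $H$ that ends with the trial of $x_j$. Choose $N_j$ so that~\eqref{eq:limit} holds for $h=h^j$ and all $\beta\in\binom{F_j}{\le m}$. Obtain $F_{j+1}$ from $F_j$ by adding one of the sets $B_i$ with $i\geq1$ that is disjoint from $F_j\cup[N_j]$.

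\textbf{Verification:} Put $F=\bigcup_jF_j$. Every colour of $F$ appears infinitely often among the $x_j$. Let $\alpha\in\binom F{\le m}$, and let $f$ be a $k$-subset of $\{x_1,\dots,x_j\}$ containing $x_j$. Put $\beta=\alpha\cap F_j$. By~\eqref{eq:faithful} we have $f\in S(H,\bar\pi_\beta)$. Every entry of $H$ is added during the trial of one of its own vertices, so $f\in S(h^j,\bar\pi_\beta)$. As $\alpha\setminus\beta$ is disjoint from $[N_j]$, \eqref{eq:limit} gives $f\in S(h^j,\pi_\alpha)$.

For $j<l$, the word $h^j$ is an initial segment of $h_{x_l}$. Therefore
\[
\binom{\{x_1,\dots,x_{l-1}\}}k\subseteq S(h_{x_l},\pi_\alpha)\qquad\text{for all }l.
\]
Finally, $x_l\in P(h_{x_l},c(x_l))$ by the choice of the trial vertices. So $F$ is feasible for the original system.
\end{proof}

\begin{theorem}\label{thm:hyper}
Let $r\ge2$ and $b\ge1$. If $C$ is finite, then Maker can build an infinite complete $r$-uniform hypergraph in which every colour appears infinitely often. If $C$ is infinite, then she can build one in which infinitely many colours each appear infinitely often, and these can include any prescribed finite set $B_0$ of colours.
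\end{theorem}

\begin{proof}
We show by induction on $k$, for all $m$ simultaneously, that every $(k,m)$-system on a set $A\supseteq B_0$ has an infinite feasible set containing $B_0$.

\textbf{Initial step:} If $k=0$, then $A$ itself is feasible.

\textbf{Induction step:} By Lemma~\ref{lem:tame} we may assume that the system is tame. The system provided by Lemma~\ref{lem:step} has an infinite feasible set $F'\supseteq B_0$ by the induction hypothesis. Apply the conclusion of that lemma with $B_1,B_2,\dots$ the singletons of $F'\setminus B_0$.

For infinite $C$, the case $(k,m)=(r-1,1)$ and Lemma~\ref{lem:rich} give the theorem. For finite $C$, split one colour class into infinitely many infinite classes, and let $B_0$ contain one new colour from each of the original classes.
\end{proof}

\subsection{Counting the colours}

Corollary~\ref{cor:density} does not extend to hypergraphs. For $r=3$ we can determine almost exactly how many colours Maker obtains. The use of large finite blocks in the proof follows an idea of Erd\H os and Galvin~\cite{EG}.

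\begin{theorem}\label{thm:log}
Let $C=\N$ and $b\ge1$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $r\ge3$, then Breaker has a pairing strategy ensuring that every realised set $F$ satisfies $|F\cap[N]|=O(\log N)$, with a constant depending on $F$.
\item If $r=3$ and $f(N)=o(\log N)$, then Maker can realise a set $F$ with $|F\cap[N]|\ge f(N)$ for infinitely many $N$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) Define $g\colon\binom C2\to\N$ at random, each pair independently receiving the value $i$ with probability $2^{-i}$. Fix $i$, and for $N\geq 2$ let $u=\lceil2^{i+2}\ln N\rceil+1$. The probability that $g$ omits $i$ on the pairs of some $u$-subset of $[N]$ is at most
\[
N^u\exp\bigl(-2^{-i}u(u-1)/2\bigr)\le N^{-u}\le N^{-2}.
\]
By the Borel--Cantelli lemma we can fix $g$ so that every set $F$ on whose pairs $g$ omits a value satisfies $|F\cap[N]|=O(\log N)$.

Breaker uses the thinning strategy, with $g_1(t)=g(c[t])$ whenever $|c[t]|=2$ and all other values arbitrary. Suppose that a clique $K$ shows that $M$ realises $F$. Every pair from $F$ equals $c[t]$ for sets $t\in\binom K{r-1}$ with arbitrarily large minimum. So $g$ omits a value on $\binom F2$ by Lemma~\ref{lem:pairing}.

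(ii) Call $A\subseteq\N$ \emph{large} if $\limsup_N\log|A\cap[N]|/\log N=1$. In any finite partition of a large set, some part is large. If $A_1\supseteq A_2\supseteq\cdots$ are large, then a union of suitable finite subsets of the $A_j$ is large and has only finitely many elements outside each $A_j$. It follows that every map from a large set to a compact metrisable space converges along a large subset.

Maker follows the exploration strategy, so that $M$ gives a $(2,1)$-system. Restrict it to a large set $A$ along which $\pi_{\{d\}}$ converges. The restriction is tame, and Lemma~\ref{lem:step} provides a $(1,2)$-system on $A$ with rules $\pi'_\alpha$.

Pass to a large subset of $A$ such that, as $d'\to\infty$ in this subset, $\pi'_{\{d'\}}$ converges and $\pi'_{\{d,d'\}}$ converges to some $\lambda_d$ for each $d\in A$. Then pass to a large subset $A'$ of it along which $\lambda_d$ converges to some $\lambda$. Fix a metric on the space of rules with the relevant bound. We choose numbers $N_1<N_2<\cdots$ and blocks $B_j\subseteq A'\cap(N_{j-1},N_j]$, where $N_0=0$, such that
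\begin{itemize}
\item $|B_j|\ge\max\{f(N_j),2\}$,
\item the rules $\pi'_\alpha$ with $\alpha\in\binom{B_j}2$ are within distance $1/j$ of each other, and
\item $\pi'_{\{d,d'\}}$ is within distance $1/j$ of $\lambda_d$ whenever $d\in A'\cap[N_{j-1}]$ and $d'\in B_j$.
\end{itemize}
The last condition excludes only finitely many $d'\in A'$. For infinitely many $N$, at least $\sqrt N$ elements of $A'\cap(N_{j-1},N]$ remain. Partition the space of rules into $q\ge2$ sets of diameter less than $1/j$. By the finite Ramsey theorem, among the remaining elements there are $\lfloor\log N/(2q\log q)\rfloor$ whose pairs all have their rules in the same part. As $q$ does not depend on $N$, this gives $B_j$ once $N$ is large enough.

After passing to a subsequence of the blocks, the rules of pairs inside a block converge to some $\lambda^*$. Restrict the $(1,2)$-system to the union of these blocks. The only possible limits at $\emptyset$ are $\lambda$, $\lambda^*$ and the limit of the $\pi'_{\{d'\}}$. The only limit at $\{d\}$ is $\lambda_d$, and there are no limits at pairs. So this restriction is tame.

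Since every non-empty set is feasible for a $(0,3)$-system, Lemma~\ref{lem:step} with $B_0=\emptyset$ shows that some union of infinitely many blocks is feasible for the $(1,2)$-system. By the choice of that system, some union $F$ of infinitely many of these blocks is feasible for the $(2,1)$-system. Thus $M$ realises $F$, and $|F\cap[N_j]|\ge f(N_j)$ whenever $B_j\subseteq F$.
\end{proof}

\section{Open problems}\label{sec:open}

For $r\ge3$ we have not been able to turn the criterion of Theorem~\ref{thm:optimal} into one as explicit as that of Theorem~\ref{thm:graphs}. We do not even know whether the winner depends on the bias.

\begin{question}
Let $r\ge3$, and suppose that Breaker wins the $\cF$-game for some finite bias. Does he win it by a thinning strategy?
\end{question}

Theorem~\ref{thm:log} leaves a small gap for $r=3$, and gives only an upper bound for larger $r$.

\begin{question}
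For $r=3$, can Maker realise a set $F$ with $\limsup_N|F\cap[N]|/\log N>0$? What is the correct order of growth for $r\ge4$?
\end{question}

The argument in the appendix gives no explicit strategy, and it needs $b=1$.

\begin{question}
Does Maker win the finite unions game against every finite bias?
\end{question}

\appendix
\section{The finite unions game}\label{sec:unions}

In the \emph{finite unions game} the players alternately claim non-empty finite subsets of $\N$, with Maker starting and Breaker allowed to pass. Maker wins if there is an infinite sequence of pairwise disjoint sets all of whose non-empty finite unions she has claimed. We identify the board with $\N$ by binary expansion.

We use two known results. The first is Martin's theorem~\cite{Mar75} that games of length $\omega$ with countably many possible moves and a Borel winning condition are determined. The second is the effective form of Hindman's theorem due to Blass, Hirst and Simpson~\cite{BHS}, relativised to an arbitrary colouring. For every finite colouring $\chi$ of $\N$ there is an infinite set, computable from the iterated Turing jump $\chi^{(\omega+1)}$, all of whose non-empty sums of distinct elements have the same colour.

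Among any $2^t$ integers, some non-empty subset has a sum divisible by $2^t$. So from such an infinite set one can compute a sequence of sums of disjoint subsets whose binary supports are pairwise disjoint. Hence $\chi^{(\omega+1)}$ also computes a sequence of pairwise disjoint sets whose non-empty finite unions all have the same colour.

In the \emph{auxiliary game}, Maker also announces a bit with each move, and so produces a sequence $z\in\{0,1\}^\N$. She wins if some sequence as required in the finite unions game is computable from $z^{(\omega+1)}$. This condition is Borel, since the map $z\mapsto z^{(\omega+1)}$ is Borel and there are only countably many programs. We will have Maker announce a code for Breaker's strategy, a device taken from the proof of Martin's cone theorem~\cite{Mar68}.

Ordinary strategy stealing fails because two plays need not cover the board. The next lemma repairs this by using three.

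\begin{lem}\label{lem:three}
Let $\tau$ be a strategy for Breaker in the auxiliary game, and let $z\in\{0,1\}^\N$ code $\tau$. Then there are three infinite plays consistent with $\tau$, in each of which Maker announces $z$, and a colouring $\chi\colon\N\to[3]$ computable from $z$, such that Maker claims all of $\chi^{-1}(j)$ in the $j$th play.
\end{lem}

\begin{proof}
Maker plays against $\tau$ on three boards. She chooses on which board to move, and $\tau$ answers on that board. With her $n$th move on any board she announces $z(n)$. An element is \emph{covered} if she has claimed it on some board. A \emph{threat} on a board is an uncovered element that Breaker has claimed there. The position is \emph{calm} if there are no threats on boards $2$ and $3$.

In a calm position, Maker can claim any uncovered element on a board $j\in\{2,3\}$ of her choice. She can then restore calm as follows. The only possible threat on boards $2$ and $3$ is Breaker's answer $y$, on board $j$. Suppose that it is a threat. If $y$ is not a threat on board $1$, she claims it there, and after Breaker's answer the position is calm. Otherwise she claims $y$ on board $5-j$. After Breaker's answer she is in the same situation as before, with one threat fewer on board $1$. There are only finitely many such threats, so the process ends.

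Maker now repeats the following for ever. She claims the least uncovered element, using boards $2$ and $3$ alternately, and restores calm. She then claims the least element that is unclaimed on board $1$, which keeps the position calm. All three plays are infinite, and every element is eventually covered. Let $\chi(x)$ be the board on which $x$ is first covered. The whole procedure is computable from $z$.
\end{proof}

\begin{theorem}
Maker has a winning strategy in the finite unions game.
\end{theorem}

\begin{proof}
Let $\tau$ be any strategy for Breaker in the auxiliary game, and take $z$ and $\chi$ as in Lemma~\ref{lem:three}. There is a sequence of pairwise disjoint sets, computable from $\chi^{(\omega+1)}$ and hence from $z^{(\omega+1)}$, whose non-empty finite unions all have the same colour $j$. So Maker wins the $j$th play, and $\tau$ is not a winning strategy.

By Borel determinacy, Maker has a winning strategy in the auxiliary game. Following it while keeping the bits to herself, she wins the finite unions game.
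\end{proof}

If the empty set is regarded as part of the board and as one of the required unions, Maker claims it first. She then applies the theorem to the subsets of a final segment of $\N$ that is disjoint from Breaker's first set, treating his moves elsewhere as passes.

\end{document}
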